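\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bi}{\bfseries\itshape}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cn}{\colon}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Whitney's Theorem in Infinite Dimensions]{Approximately Polynomial
Functions and Whitney's Theorem in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\bi Whitney constant\/} $w_m(X)$ of a Banach space $X$ measures how far
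a continuous function on the unit ball, with $m$-th differences bounded by
$1$, can be from the polynomials of degree less than $m$.  Brudnyi and Kalton
conjectured that $w_3(X)=\infty$ for every infinite-dimensional Banach space.
We disprove this.  For each $m$ we construct a separable infinite-dimensional
Banach space on which Whitney's theorem holds in all orders up to $m$.

In this space every linear relation splits, along the edges of an expander,
into relations of bounded length, to which the halving estimates for
approximately convex functions apply.  The other main ingredient is a
Poincar\'e inequality for tensor products of certain quotients of $\ell_1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a function on the unit ball $B_X$ of a Banach space $X$ has
small $m$-th differences.  Must it be uniformly close to a polynomial of
degree less than $m$?  To make this precise, put
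$\Delta_hf(x):=f(x+h)-f(x)$ and, for a map $f$ from $B_X$ to a normed space,
$$
\omega_m(f):=\sup\{\|\Delta_h^mf(x)\| : x,\ x+mh\in B_X\}.
$$
The {\bi Whitney constant\/} $w_m(X)\in[0,\infty]$ is the supremum, over
continuous $f\cn B_X\to\R$ with $\omega_m(f)\le1$, of the uniform distance
from $f$ to the polynomials of degree less than $m$.  (All spaces are real
and all polynomials are continuous.)  It is finite when $\dim X<\infty$, by
theorems of Whitney~\cite{Whitney} and Brudnyi~\cite{Brudnyi}.  Brudnyi and
Kalton~\cite[\S1, Conjecture~4]{BK} conjectured that $w_3(X)=\infty$ for every
infinite-dimensional Banach space $X$.

Our main result is that the conjecture is false, and that it remains false if
$3$ is replaced by any larger integer.

\begin{theorem}\label{main}
For each $m\ge3$ there are a separable infinite-dimensional Banach space $X$
and a constant $K$ with the following property.  If $1\le k\le m$ and
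$f\cn B_X\to\R$ is bounded or continuous, with $\omega_k(f)\le 1$, then there
is a polynomial $P$ of degree less than $k$ such that
$$
|f(x)-P(x)|\le K\quad\text{for all}\quad x\in B_X.
$$
In particular $w_3(X)<\infty$.
\end{theorem}

For $m=2$ many infinite-dimensional examples are known.  They come from the
$\mathcal K$-spaces of Kalton~\cite{Kalton} and of Kalton and
Roberts~\cite{KR}; see~\cite{BK}.  For $m\ge3$ the known results on Banach
spaces supported the conjecture.  Brudnyi and Kalton~\cite[\S1]{BK} found that
$w_m(X)=\infty$ if $X$ contains uniformly complemented copies of $\ell_p^n$
for some $1\le p\le\infty$, and also if $X$ is infinite-dimensional and $X^*$
has cotype~$2$.  Their infinite-dimensional examples with $w_3$ finite, such
as $\ell_p$ for $p<1$, are not locally convex.  A recent
preprint~\cite{OpenAI} implies that the conjecture is true for spaces with
the approximation property (Remark~\ref{AP}).

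One step of the proof uses estimates from the work of Dilworth, Howard and
Roberts~\cite[\S2.1]{DHR} on approximately convex functions.  They pass from
midpoints to a convex combination of $n+1$ points by cutting it into two
halves of equal weight.  When one half is no simpler than the whole, they
absorb the error by an inequality of the form $M\le M/2+1$.  The resulting
bound is about $\log_2n$ and is sharp, so by itself it gives nothing in
infinite dimensions.  We adjoin
vectors until every linear relation can be split into relations with nine
terms, for which three halvings suffice.  A similar absorption then shows that the
errors introduced by the new vectors do not accumulate.

Two definitions are needed to state what this gives.  The first measures the
error in all linear relations at once.

\begin{defn}\label{J-def}
Let $f$ be a bounded map from $B_X$ to a normed space.  Its {\bi Jensen
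defect\/} $J(f)$ is the least constant such that
$$
\sum_i\alpha_ix_i=0\quad\text{implies}\quad
\Bigl\|\sum_i\alpha_if(x_i)\Bigr\|\le J(f)\sum_i|\alpha_i|
$$
for all finite families $x_i\in B_X$, $\alpha_i\in\R$.
\end{defn}

\noindent
Clearly $J(f)\le\sup\|f\|$, and adding a linear map to $f$ does not change
$J(f)$.  (This is a version on the ball of the constant of a $0$-linear map;
cf.~\cite{CC}.)

The second definition refers to a fixed family of expanders.  By a {\bi
graph\/} we always mean one of the sets $V=({\mathbf Z}/n{\mathbf Z})^2$,
$n\ge2$, with the four permutations $\sigma_1,\dots,\sigma_4$ that send $(x,y)$ to
$$
(x+2y,\,y),\quad (x+2y+1,\,y),\quad (x,\,y+2x),\quad (x,\,y+2x+1).
$$
Its edge set is $E:=V\times\{1,2,3,4\}$, where $(v,s)$ joins $v$ to
$\sigma_sv$.  For a function $g$ on $V$ put
$\nabla g(v,s):=g(\sigma_sv)-g(v)$.

\begin{defn}\label{gamma-def}
The {\bi Poincar\'e constant\/} $\gamma(U)$ of a Banach space $U$ is the least
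$C\in[0,\infty]$ such that
$$
\inf_{u\in U}\sum_{v\in V}\|g(v)-u\|\le C\sum_{e\in E}\|\nabla g(e)\|
$$
for all graphs $V$ and all $g\cn V\to U$.
\end{defn}

We write $\pt$ for the projective tensor product and $X^{\otimes j}$ for the
$j$-th projective tensor power of $X$, with $X^{\otimes0}=\R$.  The dual of
$X^{\otimes j}$ is the space of bounded $j$-linear forms on $X$.
Theorem~\ref{main} will be deduced from the following.

\begin{theorem}\label{X-props}
There are constants $\eta_0>0$ and $1\le C_0\le C_1\le\cdots$ such that for
each $0<\eta\le\eta_0$ there is a separable infinite-dimensional Banach space
$X=X_\eta$ with these properties:
\begin{enumerate}
\item\label{one} If $f$ is a bounded map from $B_X$ to a normed space,
$f(0)=0$ and $\omega_2(f)\le1$, then $J(f)\le49/\eta$.
\item\label{two} If $1\le C\le1/(2\eta)$ and $\gamma(U)\le C$, then for each
bounded $f\cn B_X\to U^*$ there is a bounded linear $T\cn X\to U^*$ with
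$\|f(x)-Tx\|\le26\,C\,J(f)$ on $B_X$.
\item\label{three} If $\eta\le1/(2C_j)$, then $\gamma(X^{\otimes j})\le C_j$.
\end{enumerate}
\end{theorem}

It is essential that the $C_j$ do not depend on $\eta$.  This lets us choose
$\eta$ last, so small that (\ref{two}) applies to $U=X$ and to its first few
tensor powers.
\medskip

Here is the plan of the paper, with the sources of the methods used.
In \S\ref{sec:flows} we recall the duality between Poincar\'e inequalities and
flows.  In \S\ref{sec:L} and \S\ref{sec:products} we bound the Poincar\'e
constants of tensor products of the spaces $\ell_1(E)/\nabla\ell_1(V)$.  The
tool is the fixed point theorem of Bader, Gelander and Monod~\cite{BGM},
applied in an ultraproduct.  That combination is due to Bader and
Sauer~\cite{BS}, who used it for Kazhdan groups.  Here we have commuting
actions in place of property~(T), and the argument has to be iterated.

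The space $X_\eta$ is built in \S\ref{sec:construction} by repeated
amalgamation, the method of Kislyakov~\cite{Kislyakov}, Pisier~\cite{Pisier}
and Bourgain and Pisier~\cite{BP}.  The three parts of Theorem~\ref{X-props}
are proved in \S\S\ref{sec:halving}--\ref{sec:powers}.  The use of expanders
in stability problems goes back to Kalton and Roberts~\cite{KR}, and the
induction in \S\ref{sec:linear} is a quantitative relative of Eklof's lemma in
homological algebra~\cite{Eklof}.  Theorem~\ref{main} is proved in
\S\ref{sec:Whitney}, and \S\ref{sec:remarks} discusses its limits.

\section{Poincar\'e Inequalities on Expanders}

\subsection{Flows and quotients of $\ell_1$}\label{sec:flows}

Our graphs are the expanders of Margulis, in the form given by Gabber and
Galil; see~\cite[\S8]{HLW}.  The fact we need is that there is an $h>0$,
independent of $V$, such that every $A\subset V$ with $|A|\le|V|/2$ is joined
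to its complement by at least $h|A|$ edges.  In particular the graphs are
connected.  Apply this to the level sets of $g\cn V\to\R$ above and below a
median, and integrate over the levels.  The result is
$$
\gamma(\R)\le1/h<\infty .
$$
Treating the coordinates separately gives $\gamma(\ell_1^n)\le\gamma(\R)$.  Also,
if $\bar g$ is the mean of $g\cn V\to U$, the triangle inequality gives
\begin{equation}\label{mean}
\sum_v\|g(v)-\bar g\|\le2\gamma(U)\sum_e\|\nabla g(e)\|.
\end{equation}

A vector-valued function $\psi$ on $E$ will be called a {\bi flow\/}.  Its
{\bi divergence\/} is
$$
\partial\psi(v):=\sum_{s=1}^4\bigl(\psi(\sigma_s^{-1}v,s)-\psi(v,s)\bigr).
$$
A {\bi demand\/} is a vector-valued function $\xi$ on $V$ with
$\sum_v\xi(v)=0$.  Every divergence is a demand.  Flows and demands are given
the maximum norm $\|\cdot\|_\infty$.

\begin{prop}\label{duality}
Let $C<\infty$.  Then $\gamma(U)\le C$ if and only if every $U^*$-valued demand
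$\xi$, on every graph, is the divergence of a $U^*$-valued flow $\psi$ with
$\|\psi\|_\infty\le C\|\xi\|_\infty$.
\end{prop}

\begin{proof}
The $U^*$-valued demands form the dual of $\ell_1(V;U)$ modulo the constants,
and
\begin{equation}\label{adjoint}
\sum_e\langle\psi(e),\nabla g(e)\rangle=\sum_v\langle\partial\psi(v),g(v)\rangle.
\end{equation}
If $\gamma(U)\le C$, then $\nabla g\mapsto\sum_v\langle\xi(v),g(v)\rangle$ is a
well-defined functional of norm at most $C\|\xi\|_\infty$ on a subspace of
$\ell_1(E;U)$.  A Hahn--Banach extension of it is the required flow.  For the
converse, apply~(\ref{adjoint}) to a flow whose divergence is a norm one
demand norming the class of $g$.
\end{proof}

For a graph $V$ let
$$
Y_V:=\ell_1(E)/\nabla\ell_1(V).
$$
The projective tensor product respects quotients, and
$\ell_1(E)\pt U=\ell_1(E;U)$.  Hence there are isometric identifications
\begin{equation}\label{YU}
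\begin{gathered}
Y_V\pt U=\ell_1(E;U)/\nabla\ell_1(V;U),\\
(Y_V\pt U)^*=\{\psi\in\ell_\infty(E;U^*):\partial\psi=0\}.
\end{gathered}
\end{equation}
For $l\ge0$ let $\W_l$ be the class of all the finite-dimensional spaces
$$
\ell_1^n\pt Y_{V_1}\pt\cdots\pt Y_{V_l},
$$
where $n\ge1$ and $V_1,\dots,V_l$ are arbitrary graphs.  If $W\in\W_l$ and $I$
is a nonempty finite set, then $\ell_1(I;W)\in\W_l$.  The goal of this section
is the following.

\begin{thm}\label{products}
For every $l\ge0$ the number $\gamma_l:=\sup\{\gamma(W):W\in\W_l\}$ is finite.
\end{thm}

\subsection{Commuting actions on $L$-embedded spaces}\label{sec:L}

A Banach space $M$ is {\bi $L$-embedded\/} if $M^{**}=M\oplus_1N$ for some
subspace $N$.  Every space $L_1(\mu)$ is $L$-embedded.  We use the following
theorem of Bader, Gelander and Monod.

\begin{thm}[{\cite[Theorem A]{BGM}}]\label{fixed}
Let $A$ be a nonempty bounded subset of an $L$-embedded Banach space $M$.  Then
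some point of $M$ is fixed by every isometry of $M$ that preserves $A$.
\end{thm}

In the next two lemmas $M$ is $L$-embedded, $S_1,\dots,S_4$ are surjective
linear isometries of $M$, the space $M^4$ has the $\ell_1$-sum norm, and
$D\cn M\to M^4$ is given by
$$
Du:=(S_su-u)_{s=1}^4.
$$
The first lemma is a case of a known fact about quotients
(cf.~\cite[Ch.~IV]{HWW}).

\begin{lemma}\label{quotient}
If $DM$ is closed, then $M^4/DM$ is $L$-embedded.
\end{lemma}

\begin{proof}
Write $M^{**}=M\oplus_1N$.  Then $N=\{z\in M^{**}:\|z\|=\dist(z,M)\}$, so each
$S_s^{**}$ preserves $N$.  Thus $D^{**}N\subset N^4$.  As $D$ has closed range,
$$
(DM)^{\perp\perp}=D^{**}M^{**}=DM\oplus D^{**}N
\subset M^4\oplus_1N^4=(M^4)^{**}.
$$
Therefore $(M^4/DM)^{**}=(M^4/DM)\oplus_1(N^4/D^{**}N)$, and the first summand
is the canonical copy of $M^4/DM$.
\end{proof}

\begin{lemma}\label{commuting}
Let $R_1,\dots,R_4$ and $\Pi$ be bounded operators on $M$ that commute with
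every $S_s$.  Assume that for some constant $C$
\begin{equation}\label{gap}
\|u-\Pi u\|\le C\sum_{t=1}^4\|R_tu-u\|\quad\text{for all}\quad u\in M.
\end{equation}
Let these operators act coordinatewise on $M^4$.  If $a\in M^4$ satisfies
$\Pi a=0$ and $R_ta-a\in DM$ for all $t$, then $a\in DM$.
\end{lemma}

\begin{proof}
Choose $b_t\in M$ with $R_ta_s-a_s=S_sb_t-b_t$ for all $s,t$.  Define affine
maps of $M$ by
$$
\alpha_s(u):=S_su+a_s,\qquad \theta_t(u):=R_tu-u+b_t.
$$
The $\alpha_s$ are surjective isometries, and $\Pi\alpha_s(u)=S_s\Pi u$.
Moreover
$$
\theta_t(\alpha_s(u))=S_s(R_tu-u)+(R_ta_s-a_s)+b_t=S_s\theta_t(u).
$$
So the functions $\|\Pi u\|$ and $\|\theta_t(u)\|$ are invariant under the
group generated by the $\alpha_s$.  If $u$ is in the orbit of $0$ under this
group, it follows that $\Pi u=0$ and $\|\theta_t(u)\|=\|b_t\|$.  Hence
$\|R_tu-u\|\le2\|b_t\|$, and (\ref{gap}) gives $\|u\|\le2C\sum_t\|b_t\|$.

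The orbit is thus bounded.  By Theorem~\ref{fixed} there is a point $u_0$ with
$S_su_0+a_s=u_0$ for all $s$.  This says that $a=D(-u_0)$.
\end{proof}

\subsection{The Poincar\'e inequality for tensor products}\label{sec:products}

All ultraproducts below are taken along a free ultrafilter on the positive
integers.

\begin{proof}[Proof of Theorem~\ref{products}]
We prove by induction on $l$ both that $\gamma_l<\infty$ and that every
ultraproduct of spaces in $\W_l$ is $L$-embedded.  For $l=0$ we have
$\gamma_0=\gamma(\R)$, and an ultraproduct of spaces $\ell_1^n$ is isometric to
a space $L_1(\mu)$~\cite{Heinrich}.  Assume both statements for $l$.

Take any sequence in $\W_{l+1}$.  Its terms have the form $Y_{V_i}\pt W_i$ with
$W_i\in\W_l$.  Put $M_i:=\ell_1(V_i;W_i)\in\W_l$.  The maps
$u\mapsto u\circ\sigma_s$ are isometries of $M_i$, and the corresponding
operator $D_i\cn M_i\to M_i^4$ is $\nabla$.  By (\ref{YU}),
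$Y_{V_i}\pt W_i=M_i^4/D_iM_i$.  The ultraproduct $M$ of the $M_i$ is
$L$-embedded, and it inherits isometries $S_s$ and an operator $D$.

The natural map from $M^4$ to the ultraproduct of the spaces $M_i^4/D_iM_i$ is
a metric quotient map.  Its kernel consists of the classes of bounded
sequences $(a^i)$ with $\dist(a^i,D_iM_i)\to0$ along the ultrafilter.  By the
definition of $\gamma_l$, every $c\in D_iM_i$ equals $D_iu$ for some $u$ with
$\|u\|\le\gamma_l\|c\|$.  So this kernel is exactly $DM$.  Hence $DM$ is closed
and
\begin{equation}\label{ultra}
\dist(a,DM)=\lim_i\dist(a^i,D_iM_i)\quad\text{for}\quad a=(a^i)\in M^4.
\end{equation}
The ultraproduct of the $Y_{V_i}\pt W_i$ is therefore $M^4/DM$, which is
$L$-embedded by Lemma~\ref{quotient}.

Now suppose that $\gamma_{l+1}=\infty$.  Then there are graphs $V_i,V_i'$,
spaces $Z_i\in\W_l$ and functions $g_i\cn V_i'\to Y_{V_i}\pt Z_i$ that violate
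the inequality of Definition~\ref{gamma-def} with $C=i$.  After subtracting
the mean and rescaling we have
$$
\bar g_i=0,\qquad\sum_v\|g_i(v)\|=1,\qquad\sum_e\|\nabla g_i(e)\|<1/i.
$$
Apply the preceding two paragraphs with $W_i:=\ell_1(V_i';Z_i)$.  Then
$$
M_i=\ell_1(V_i\times V_i';Z_i),\qquad
M_i^4/D_iM_i=\ell_1(V_i';Y_{V_i}\pt Z_i).
$$
Let $R_t$ act on $M_i$ by composition with $\sigma_t$ in the variable of
$V_i'$, and let $\Pi$ average over that variable.  These are contractions
commuting with the $S_s$.  By (\ref{mean}), applied to
$\ell_1(V_i;Z_i)\in\W_l$, they satisfy (\ref{gap}) with $C=2\gamma_l$.  The
same is then true of the operators they induce on $M$.

Choose a representative of $g_i$ in $M_i^4$ of norm one, and subtract its image
under $\Pi$.  As $\bar g_i=0$, the result $a^i$ still represents $g_i$.  It
satisfies $\|a^i\|\le2$, $\Pi a^i=0$, and
$$
\dist(a^i,D_iM_i)=1,\qquad\dist(R_ta^i-a^i,D_iM_i)<1/i.
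$$
By (\ref{ultra}) the element $a=(a^i)$ of $M^4$ has $\Pi a=0$,
$R_ta-a\in DM$ and $\dist(a,DM)=1$.  This contradicts
Lemma~\ref{commuting}, so $\gamma_{l+1}<\infty$.
\end{proof}

\section{Approximately Polynomial Functions on the Spaces $X_\eta$}

\subsection{Construction of the spaces}\label{sec:construction}

Put $\eta_0:=\min\{1,1/\gamma(\R)\}$ and fix $0<\eta\le\eta_0$.

\begin{prop}\label{construction}
There is an infinite-dimensional Banach space $X=X_\eta$, the closure of a union
of finite-dimensional subspaces $\{0\}=X_0\subset X_1\subset\cdots$, such that:
\begin{enumerate}
\item[(a)] For each $n$ there are a graph $V$, a demand $x\cn V\to B_{X_n}$ and
a flow $b\cn E\to B_{X_{n+1}}$ with $\partial b=\eta x$.  The ball $B_{X_{n+1}}$ is
the absolutely convex hull of $B_{X_n}$ and the vectors $b(e)$.
\item[(b)] In the notation of \textup{(a)}, let $T$ be a linear map from $X_n$ to
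a vector space, and let $\beta$ be a flow in that space with
$\partial\beta(v)=\eta Tx(v)$ for all $v$.  Then $T$ has a linear extension to
$X_{n+1}$ with $Tb(e)=\beta(e)$ for all $e$.
\item[(c)] Every demand with values in $B_X$, on any graph, equals
$(2/\eta)\,\partial\phi$ for some flow $\phi$ with values in $B_X$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $X_n$ and a demand $x\cn V\to B_{X_n}$, define
$$
X_{n+1}:=\bigl(X_n\oplus_1\ell_1(E)\bigr)\Big/
\Bigl\{\Bigl(\eta\sum_vg(v)x(v),\,-\nabla g\Bigr):g\in\R^V\Bigr\}.
$$
Since $\sum_vx(v)=0$, we have
$$
\Bigl\|\eta\sum_vg(v)x(v)\Bigr\|\le\eta\inf_{c\in\R}\sum_v|g(v)-c|
\le\eta\gamma(\R)\|\nabla g\|_1\le\|\nabla g\|_1.
$$
It follows that $X_n$ embeds isometrically in $X_{n+1}$.  Also
$\dim X_{n+1}\ge\dim X_n+3|V|$.  Let $b(e)$ be the class of the unit vector of
$\ell_1(E)$ at $e$.  Taking for $g$ the indicator function of $v$ gives the
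relation $\partial b(v)=\eta x(v)$, and these relations span the subspace that
has been factored out.  This proves (a) and (b).

It remains to choose the demands.  Fix a map $n\mapsto(i(n),j(n))$ from the
nonnegative integers onto the set of pairs of nonnegative integers, with
$i(n)\le n$.  Once $X_i$ has been defined, fix a sequence $(x_{ij})_{j\ge0}$ of
demands in $B_{X_i}$ that contains, for each graph $V$, a dense subset of all
such demands on $V$.  At step $n$ use $x=x_{i(n)j(n)}$.  Let $X$ be the
completion of $\bigcup_nX_n$.

The demands used are dense among all demands in $B_X$.  Indeed, one may
approximate the values of a demand from some $X_i$, subtract the mean, and
shrink slightly.  So every demand in $B_X$ has the form
$\eta^{-1}\partial b_0+\frac12x'$, where $b_0$ is a flow in $B_X$ and $x'$ is
again a demand in $B_X$.  Iterating gives flows $b_0,b_1,\dots$ in $B_X$ such
that $\phi:=\sum_{i\ge0}2^{-i-1}b_i$ satisfies (c).
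\end{proof}

From now on $X$ denotes this space.

\subsection{From midpoints to arbitrary relations}\label{sec:halving}

The next result is part~(\ref{one}) of Theorem~\ref{X-props}.

\begin{prop}\label{Jensen}
If $f$ is a bounded map from $B_X$ to a normed space, $f(0)=0$ and
$\omega_2(f)\le1$, then $J(f)\le49/\eta$.
\end{prop}

We first record the two simplest cases of the halving argument of~\cite{DHR}.

\begin{lemma}\label{halving}
For $f$ as in the proposition, $x,y_1,\dots,y_8\in B_X$ and $0\le t\le1$,
$$
\|f(tx)-tf(x)\|\le1,\qquad
\Bigl\|f\Bigl(\frac18\sum_{i=1}^8y_i\Bigr)-\frac18\sum_{i=1}^8f(y_i)\Bigr\|
\le\frac32.
$$
\end{lemma}

\begin{proof}
The value of $f$ at a midpoint is within $1/2$ of the average of its values at
the two ends.  Using this three times gives the second inequality.  For the
first, put $u(t):=f(tx)-tf(x)$ and $M:=\sup_{0\le t\le 1}\|u(t)\|<\infty$.
Each $t\in[0,1]$ is the midpoint of a subinterval with one end at $0$ or $1$,
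where $u$ vanishes.  Hence $M\le M/2+1/2$, that is, $M\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Jensen}]
Let $x\cn V\to B_X$ be a demand, put $N:=|V|$ and $t:=\eta/16$, and take $\phi$
from Proposition~\ref{construction}(c).  Then $tx(v)=\frac18\partial\phi(v)$ is
the average of eight points of $B_X$.  By Lemma~\ref{halving},
$$
\Bigl\|tf(x(v))-\frac18\sum_{s=1}^4
\bigl[f(\phi(\sigma_s^{-1}v,s))+f(-\phi(v,s))\bigr]\Bigr\|\le\frac52.
$$
Sum over $v$.  Each of the $4N$ edges contributes the pair
$f(\phi(e))+f(-\phi(e))$, whose norm is at most $1$ because $f(0)=0$.
Therefore $t\|\sum_vf(x(v))\|\le5N/2+4N/8=3N$, or
\begin{equation}\label{equal-weights}
\Bigl\|\frac1N\sum_vf(x(v))\Bigr\|\le\frac{48}\eta.
\end{equation}

Next suppose that $\sum_{i=1}^p\alpha_ix_i=0$, with $x_i\in B_X$,
$\alpha_i\ge0$ and $\sum_i\alpha_i=1$.  Given a graph with $N$ vertices, put
$n_i:=\lfloor\alpha_iN\rfloor$ and $q:=N-\sum_in_i<p$.  Place $x_i$ at $n_i$
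vertices.  If $q>0$, place the point $q^{-1}\sum_i(\alpha_iN-n_i)x_i$ of $B_X$
at the remaining $q$ vertices.  This defines a demand.  Since $f$ is bounded,
letting $N\to\infty$ in (\ref{equal-weights}) gives
$\|\sum_i\alpha_if(x_i)\|\le48/\eta$.

Finally, in a relation with coefficients of both signs, replace
$(\alpha_i,x_i)$ by $(-\alpha_i,-x_i)$ whenever $\alpha_i<0$.  This changes
$\sum_i\alpha_if(x_i)$ by at most $\sum_i|\alpha_i|$.  So
$J(f)\le48/\eta+1\le49/\eta$.
\end{proof}

\subsection{Approximation by linear operators}\label{sec:linear}

We turn to part~(\ref{two}) of Theorem~\ref{X-props}.

\begin{prop}\label{linear}
Let $1\le C\le1/(2\eta)$ and $\gamma(U)\le C$.  For each bounded
$f\cn B_X\to U^*$ there is a bounded linear $T\cn X\to U^*$ such that
$\|f(x)-Tx\|\le26\,C\,J(f)$ on $B_X$.
\end{prop}

\begin{proof}
Put $J:=J(f)$ and $\Lambda:=22CJ$.  Call the vectors $b(e)$ introduced before
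step $n$ the {\bi generators\/} of $X_n$.  We define $T$ on $X_n$ by induction,
so that $\|f-T\|\le\Lambda$ at each generator of $X_n$.  There is nothing to do
for $n=0$.

Suppose that $T$ has been defined on $X_n$.  Each $y\in B_{X_n}$ is a
combination $\sum_i\alpha_ib_i$ of generators with $\sum_i|\alpha_i|\le1$.  By
the definition of $J$ we have $\|f(y)-\sum_i\alpha_if(b_i)\|\le2J$, and so
\begin{equation}\label{on-Xn}
\|f(y)-Ty\|\le\Lambda+2J\quad\text{for}\quad y\in B_{X_n}.
\end{equation}
Let $x$ and $b$ be the demand and the flow of step $n$, and put
$$
\xi(v):=\eta Tx(v)-\partial(f\circ b)(v).
$$
This is a $U^*$-valued demand.  The relation $\eta x(v)-\partial b(v)=0$ has
coefficients of total absolute value $\eta+8\le9$.  Hence
$\|\eta f(x(v))-\partial(f\circ b)(v)\|\le9J$.  Together with (\ref{on-Xn}) this
gives
$$
\|\xi\|_\infty\le\eta(\Lambda+2J)+9J\le\eta\Lambda+11J.
$$
By Proposition~\ref{duality} there is a flow $\psi$ with $\partial\psi=\xi$ and
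$$
\|\psi\|_\infty\le C\eta\Lambda+11CJ\le\frac\Lambda2+11CJ=\Lambda.
$$
This is the absorption step.  The flow $\beta:=f\circ b+\psi$ satisfies
$\partial\beta(v)=\eta Tx(v)$.  By Proposition~\ref{construction}(b), $T$
extends to $X_{n+1}$ with $Tb(e)=f(b(e))+\psi(e)$, which completes the
induction.

Now (\ref{on-Xn}) holds for all $n$.  As $f$ is bounded, $T$ is bounded, and it
extends by continuity to $X$.  Put $r:=f-T$ on $B_X$.  Then $r$ is bounded and
$J(r)=J$.  Given $x\in B_X$ and $\e>0$, write $x=y+\e z$ with $y$ in some
$B_{X_n}$ and $z\in B_X$.  Then
$$
\|r(x)\|\le\|r(y)\|+\e\|r(z)\|+(2+\e)J.
$$
Letting $\e\to0$ gives $\|r(x)\|\le\Lambda+4J\le26CJ$.
\end{proof}

\subsection{Poincar\'e constants of the tensor powers}\label{sec:powers}

The following lets us trade a factor $Y_V$ for a factor $X$.  Note that $\eta$
does not appear in the bound.

\begin{prop}\label{trade}
Let $1\le C\le1/(2\eta)$.  If $\gamma(U)\le C$ and $\gamma(Y_V\pt U)\le C$ for
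every graph $V$, then $\gamma(X\pt U)\le27C^2$.
\end{prop}

\begin{proof}
The dual of $X\pt U$ is the space of bounded operators from $X$ to $U^*$.  Let
$(A_v)_{v\in V}$ be a demand in its unit ball.  By Proposition~\ref{duality} it
is enough to write this demand as the divergence of a flow of operators of norm
at most $27C^2$.  Equivalently, we need a linear map
$L\cn X\to\ell_\infty(E;U^*)$ with $\|L\|\le27C^2$ and
\begin{equation}\label{solve}
\partial(Lx)(v)=A_vx\quad\text{for all}\quad x\in X,\ v\in V.
\end{equation}

There is a bounded linear solution $L_0$ of (\ref{solve}), possibly of large
norm.  To get one, fix $v_0\in V$ and use connectedness to choose real flows
$\rho_v$ with $\partial\rho_v=\delta_v-\delta_{v_0}$.  Then put
$(L_0x)(e):=\sum_v\rho_v(e)A_vx$.

There is also a small solution, possibly nonlinear.  As $\gamma(U)\le C$,
Proposition~\ref{duality} gives for each $x\in B_X$ a flow $\phi(x)$ with
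$\|\phi(x)\|_\infty\le C$ and divergence $(A_vx)_{v\in V}$.

The difference $f:=\phi-L_0$ is bounded on $B_X$, and its values have divergence
zero.  By (\ref{YU}) it maps $B_X$ to $(Y_V\pt U)^*$.  Also
$J(f)=J(\phi)\le C$.  Proposition~\ref{linear}, applied to $Y_V\pt U$, gives a
linear $T\cn X\to(Y_V\pt U)^*$ with $\|f-T\|\le26C^2$ on $B_X$.  Then
$L:=L_0+T$ satisfies (\ref{solve}), and on $B_X$
$$
\|L\|=\|\phi-(f-T)\|\le C+26C^2\le27C^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{X-props}]
Only part~(\ref{three}) remains.  With $\gamma_l$ as in Theorem~\ref{products},
define
$$
c(0,l):=\max\{1,\gamma_0,\dots,\gamma_l\},\qquad c(j+1,l):=27\,c(j,l+1)^2.
$$
These numbers are finite and independent of $\eta$.  They satisfy
$c(j,l)\le c(j,l+1)\le c(j+1,l)$.  We claim that if $\eta\le1/(2c(j,l))$, then
$$
\gamma(X^{\otimes j}\pt W)\le c(j,l)\quad\text{for all}\quad
W\in\W_0\cup\dots\cup\W_l.
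$$
For $j=0$ this is Theorem~\ref{products}.  Assume the claim for $j$ and all $l$.
Let $\eta\le1/(2c(j+1,l))$, take $W\in\W_0\cup\dots\cup\W_l$, and put
$U:=X^{\otimes j}\pt W$ and $C:=c(j,l+1)$.  Then $\eta\le1/(2C)$.  The projective
tensor product is associative and commutative, so the claim for $(j,l+1)$ shows
that $U$ and all the spaces $Y_V\pt U$ have Poincar\'e constant at most $C$.  By
Proposition~\ref{trade}, $\gamma(X\pt U)\le27C^2=c(j+1,l)$.  This proves the
claim.  Now take $W=\R$ and $C_j:=c(j,0)$.
\end{proof}

\subsection{Whitney's theorem on $X_\eta$}\label{sec:Whitney}

Fix $m\ge3$ and take $\eta:=\min\{\eta_0,1/(2C_m)\}$.  We show that $X=X_\eta$
satisfies Theorem~\ref{main}.  The first step is its multilinear version.

\begin{prop}\label{multilinear}
For $1\le d\le m$ there is a constant $K_d$ with the following property.  Let
$F\cn(B_X)^d\to\R$ be bounded and vanish whenever one of its arguments is $0$.
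Assume that $\omega_2\le1$ for $F$ as a function of each variable separately.
Then there is a bounded $d$-linear form $A$ on $X$ with $|F-A|\le K_d$ on
$(B_X)^d$.
\end{prop}

\begin{proof}
We use induction on $d$, starting from the trivial case $d=0$, in which $F$ and
$A$ are the same number and $K_0=0$.  Let $d<m$ and let $F$ have $d+1$
variables.  For each $x\in B_X$ the induction hypothesis gives a form
$f(x)\in(X^{\otimes d})^*$ within $K_d$ of $F(\,\cdot\,,x)$ on $(B_X)^d$.  We may
take $f(0)=0$.

The norm of $(X^{\otimes d})^*$ is the supremum over $(B_X)^d$.  So $f$ is
bounded and $\omega_2(f)\le1+4K_d$.  By Theorem~\ref{X-props}(\ref{one}),
$J(f)\le49(1+4K_d)/\eta$.  By Theorem~\ref{X-props}(\ref{three}),
$\gamma(X^{\otimes d})\le C_d\le1/(2\eta)$.  Hence
Theorem~\ref{X-props}(\ref{two}) gives a bounded linear
$T\cn X\to(X^{\otimes d})^*$ within $26\,C_dJ(f)$ of $f$.  The form
$A(x_1,\dots,x_d,x):=(Tx)(x_1,\dots,x_d)$ has the required property, with
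$$
K_{d+1}:=K_d+26\cdot49\,C_d(1+4K_d)/\eta.\qedhere
$$
\end{proof}

To pass to polynomials we need two standard facts about differences, valid in
any normed space.  The identity in the first is due to Kemperman
(cf.~\cite{JS}).

\begin{lemma}\label{differences}
Let $k\ge2$ and let $f\cn B_X\to\R$ satisfy $\omega_k(f)\le1$.
\begin{enumerate}
\item[(a)] If $\|x\|+k\sum_{j=1}^k\|h_j\|\le1$, then
$|\Delta_{h_1}\cdots\Delta_{h_k}f(x)|\le2^k$.
\item[(b)] If $0<\rho\le1$ and $|f|\le M$ on $\rho B_X$, then $|f|$ is bounded on
$B_X$ by a constant depending only on $k$, $\rho$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,k\}$ put $u_I:=\sum_{j\in I}h_j$ and
$v_I:=-\sum_{j\in I}h_j/j$.  For $0\le i\le k$ all the points $x+u_I+iv_I$ lie in
$B_X$, and
$$
\Bigl(\prod_{j=1}^k\Delta_{(1-i/j)h_j}\Bigr)f(x)=\sum_I(-1)^{k-|I|}f(x+u_I+iv_I).
$$
The left side vanishes unless $i=0$.  Multiplying by $(-1)^{i}\binom ki$ and
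summing over $i$ gives
$$
\Delta_{h_1}\cdots\Delta_{h_k}f(x)=\sum_I(-1)^{|I|}\Delta_{v_I}^kf(x+u_I),
$$
which proves (a).

If $\|x\|\le\min\{1,\rho k/(k-1)\}$, then the points $jx/k$ with $0\le j<k$ lie
in $\rho B_X$.  So $|\Delta_{x/k}^kf(0)|\le1$ gives $|f(x)|\le2^kM+1$.  Finitely
many repetitions prove (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=1$ take $P=f(0)$.  For $k\ge2$ a continuous $f$ with $\omega_k(f)\le1$ is
bounded near $0$, and hence on $B_X$ by Lemma~\ref{differences}(b).  So it is
enough to treat bounded functions.  Assume the result for $k=d$, where
$1\le d<m$, and let $f$ be bounded with $\omega_{d+1}(f)\le1$.

Put $\rho:=1/(2(d+1)^2)$.  By Lemma~\ref{differences}(a),
\begin{equation}\label{mixed}
|\Delta_{h_0}\Delta_{h_1}\cdots\Delta_{h_d}f(x)|\le2^{d+1}
\quad\text{for}\quad x,h_0,\dots,h_d\in\rho B_X.
\end{equation}
Define a bounded function on $(B_X)^d$ by
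$$
F(x_1,\dots,x_d):=\Delta_{\rho x_1}\cdots\Delta_{\rho x_d}f(0).
$$
It is symmetric, and it vanishes if some $x_j$ is $0$.  Its second difference in
$x_1$ with step $h$ is
$\Delta_{\rho h}^2\Delta_{\rho x_2}\cdots\Delta_{\rho x_d}f(\rho x_1)$.  If $x_1$
and $x_1+2h$ are in $B_X$, then $\|h\|\le1$, so (\ref{mixed}) bounds this by
$2^{d+1}$.  By Proposition~\ref{multilinear} there is a bounded $d$-linear form
$A$ with $|F-A|\le2^{d+1}K_d$.

Let $P_0(x):=A(x,\dots,x)/(d!\,\rho^d)$.  Then
$\Delta_h^dP_0(x)=A(h/\rho,\dots,h/\rho)$ for all $x$ and $h$.  For
$x,h\in\rho B_X$ it follows that
\begin{align*}
|\Delta_h^d(f-P_0)(x)|
&\le|\Delta_x\Delta_h^df(0)|+|(F-A)(h/\rho,\dots,h/\rho)|\\
&\le2^{d+1}(1+K_d).
\end{align*}
Thus the bounded function $x\mapsto(f-P_0)(\rho x/2)$ on $B_X$ has
$\omega_d\le2^{d+1}(1+K_d)$.  By the induction hypothesis there is a polynomial
$P_1$ of degree less than $d$ such that $|f-P_0-P_1|$ is bounded on
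$(\rho/2)B_X$ by a constant independent of $f$.  Finally
$\omega_{d+1}(f-P_0-P_1)\le1$, so Lemma~\ref{differences}(b) gives a bound
independent of $f$ on all of $B_X$.  Hence $P:=P_0+P_1$ is the required
polynomial.
\end{proof}

\subsection{Examples and remarks}\label{sec:remarks}

\begin{example}
Some regularity of $f$ is needed in Theorem~\ref{main}.  Compose a nonzero
bounded functional on $X$ with a discontinuous additive function on $\R$.  The
result has $\omega_k=0$ for all $k\ge2$ and is unbounded on $B_X$.\qed
\end{example}

\begin{example}
The space $\ell_2$ embeds isometrically in $L_1$, so integrating the scalar case
of (\ref{mean}) gives $\gamma(\ell_2)\le2\gamma(\R)$.  For small $\eta$,
Theorem~\ref{X-props} therefore applies both to $U=\ell_2$ and to $U=X$.  Thus
every bounded map from $B_X$ to $\ell_2$ or to $X^*$ is within a constant
multiple of its $\omega_2$ of an affine map.  This is false for maps from the
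ball of $\ell_2$ to $\ell_2$, as the finite-dimensional pieces of the map of
Kalton and Peck~\cite{KP} show.\qed
\end{example}

\begin{remark}\label{AP}
The preprint~\cite{OpenAI} proves that a Banach space $Z$ with the
approximation property is $K$-convex if $Z$ and $Z^*$ both have finite cotype.
Combined with known results, this implies the Brudnyi--Kalton conjecture for
such spaces.  Indeed, let $Z$ be infinite-dimensional.  By standard facts
(see~\cite{MS}), $Z$ contains uniformly complemented copies of $\ell_2^n$ if it
is $K$-convex, of $\ell_\infty^n$ if it has no finite cotype, and of $\ell_1^n$
if $Z^*$ has no finite cotype.  In each case $w_3(Z)=\infty$ by~\cite[\S1]{BK}.
It follows that the spaces of Theorem~\ref{main}, like any counterexample to
the conjecture, fail the approximation property.  Nothing else in this paper
depends on~\cite{OpenAI}.\qed
\end{remark}

\begin{remark}
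The space in Theorem~\ref{main} depends on $m$ through the choice of $\eta$.
The proof gives no numerical value for $\eta$, since Theorem~\ref{products} is
obtained by contradiction.  We do not know whether a single
infinite-dimensional Banach space can have $w_m(X)<\infty$ for all $m$.\qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGM} U.~Bader, T.~Gelander and N.~Monod, \emph{A fixed point theorem
for $L^1$ spaces}, Invent. Math. \textbf{189} (2012), 143--148.

\bibitem{BS} U.~Bader and R.~Sauer, \emph{Uniform waist inequalities in
codimension two for manifolds with Kazhdan fundamental group},
arXiv:2407.19783.

\bibitem{BP} J.~Bourgain and G.~Pisier, \emph{A construction of
$\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat.
\textbf{14} (1983), 109--123.

\bibitem{Brudnyi} Yu.~A. Brudnyi, \emph{A multidimensional analog of a theorem
of Whitney}, Math. USSR-Sb. \textbf{11} (1970), 157--170.

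\bibitem{BK} Y.~A. Brudnyi and N.~J. Kalton, \emph{Polynomial approximation on
convex subsets of $\R^n$}, Constr. Approx. \textbf{16} (2000), 161--199;
arXiv:math/9910160.

\bibitem{CC} F.~Cabello S\'anchez and J.~M.~F. Castillo, \emph{Homological
Methods in Banach Space Theory}, Cambridge University Press, 2023.

\bibitem{DHR} S.~J. Dilworth, R.~Howard and J.~W. Roberts, \emph{Extremal
approximately convex functions and estimating the size of convex hulls}, Adv.
Math. \textbf{148} (1999), 1--43.

\bibitem{Eklof} P.~C. Eklof, \emph{Homological algebra and set theory}, Trans.
Amer. Math. Soc. \textbf{227} (1977), 207--225.

\bibitem{HWW} P.~Harmand, D.~Werner and W.~Werner, \emph{$M$-Ideals in Banach
Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{Heinrich} S.~Heinrich, \emph{Ultraproducts in Banach space theory},
J. Reine Angew. Math. \textbf{313} (1980), 72--104.

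\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson, \emph{Expander graphs and
their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

\bibitem{JS} H.~Johnen and K.~Scherer, \emph{On the equivalence of the
$K$-functional and moduli of continuity and some applications}, Lecture Notes
in Math. 571, Springer, 1977, 119--140.

\bibitem{Kalton} N.~J. Kalton, \emph{The three space problem for locally bounded
$F$-spaces}, Compositio Math. \textbf{37} (1978), 243--276.

\bibitem{KP} N.~J. Kalton and N.~T. Peck, \emph{Twisted sums of sequence spaces
and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979),
1--30.

\bibitem{KR} N.~J. Kalton and J.~W. Roberts, \emph{Uniformly exhaustive
submeasures and nearly additive set functions}, Trans. Amer. Math. Soc.
\textbf{278} (1983), 803--816.

\bibitem{Kislyakov} S.~V. Kislyakov, \emph{On spaces with ``small''
annihilators}, Zap. Nauchn. Sem. LOMI \textbf{65} (1976), 192--195.

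\bibitem{MS} V.~D. Milman and G.~Schechtman, \emph{Asymptotic Theory of Finite
Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{OpenAI} OpenAI, \emph{The cotype--cotype conjecture under the
approximation property}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Pisier} G.~Pisier, \emph{Counterexamples to a conjecture of
Grothendieck}, Acta Math. \textbf{151} (1983), 181--208.

\bibitem{Whitney} H.~Whitney, \emph{On functions with bounded $n$th
differences}, J. Math. Pures Appl. \textbf{36} (1957), 67--95.

\end{thebibliography}

\end{document}
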